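\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\field}{\mathbf{F}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\title[Noether numbers of cyclic $p$-groups]{The Noether numbers of the modular representations of cyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A50}

\begin{document}
\begin{abstract}
For every prime $p\ge 7$, we determine the Noether number of every representation of a cyclic $p$-group over a field of characteristic $p$. The formula also holds for $p=5$ outside one family of representations. It depends on the base $p$ digits of the sizes of the Jordan blocks, and one of its terms is the solution of a covering problem. As a consequence, computing the Noether number from the block sizes is NP-hard.
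\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $V$ be a finite dimensional representation of $G$ over a field $\field$. Write $S:=\field[V]$ for the symmetric algebra of $V^*$, $R:=S^G$ for the ring of invariants, and $R_+$ for the ideal of $R$ generated by the homogeneous invariants of positive degree. The {\it Noether number} $\beta(V)$ is the least integer $b$ such that $R$ is generated in degrees at most $b$. Equivalently, it is the top degree of $R_+/R_+^2$. If $|G|$ is invertible in $\field$, then $\beta(V)\le |G|$ by the work of Noether, Fleischmann \cite{Fl} and Fogarty \cite{Fo}. In the modular case Richman \cite{Ri} found that $\beta(V)$ can grow with $V$, and Symonds \cite{Sy2} proved that $\beta(V)\le\dim(V)(|G|-1)$ when $\dim V$ and $|G|$ exceed $1$. Exact values are known for few families of modular representations.

From now on $\field$ has characteristic $p$ and $G=\langle\sigma\rangle$ is cyclic of order $p^r$. The indecomposable $\field G$-modules are the Jordan blocks $V_1,\dots,V_{p^r}$. For $r=1$, Fleischmann, Sezer, Shank \& Woodcock \cite{FSSW} computed $\beta(V)$ for all $V$. For $r=2$ and $p$ odd, Shank \& Wehlau \cite{SW} showed that $\beta(V_{p+1})=p^2+p-3$, and Neusel \& Sezer \cite{NS} gave an upper bound, quadratic in $p$, for the other indecomposable representations. Our main result, Theorem~\ref{main}, gives the exact value for all $r$ and all $V$ when $p\ge7$. We begin with its simplest instance.

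\begin{example}
Let $G=\bz/p^2$ with $p\ge7$. The faithful indecomposable representations have the following Noether numbers. The last column gives the values for $p=7$.
$$
\begin{array}{l|l|l}
n&\beta(V_n)&p=7\\ \hline
p+1&p^2+p-3&53\\
p+2&p^2+2p-4&59\\
p+m,\ \ 3\le m\le p-2&2p^2-2p-1+m(p-1)&101,\ 107,\ 113\\
2p-1&3p^2-5p+2&114\\
2p&3p^2-4p&119\\
2p+1&3p^2-4p+1&120\\
2p+2\le n\le p^2&3p^2-3p-2&124
\end{array}
$$
\end{example}

Trivial summands do not affect $\beta(V)$, and we may replace $G$ by its image in $GL(V)$. Suppose then that $V=\bigoplus_i V_{n_i}$ is faithful and that every $n_i\ge2$. The general formula has three terms.

Write an integer $n\ge2$ as $n=p^\rho+m$ with $1\le m\le(p-1)p^\rho$, and call $\rho$ the {\it level} of $n$. Put $h(0)=h(1)=0$ and
$$h(n):=\begin{cases}m+h(p^\rho-m)&\text{if } m<p^\rho,\\ p^\rho&\text{if } m\ge p^\rho.\end{cases}$$
For $0\le t\le\rho$ put $n[t]:=\min(p^t+m,\,p^{t+1})$. The first term is $\sum_ic(n_i)$, where
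$$c(n):=(p-1)\sum_{t=0}^{\rho}p^{\rho-t}\,h(n[t]).$$

The second term depends only on the largest of the $n_i$, which we write as $p^{r-1}+M$. Put $\om_t:=p^{r-1-t}$ for $0\le t<r$, and $\om_r:=0$. The term is $\sum_{t=0}^{r-1}e_t$, where
$$e_t:=\begin{cases}(p-2)\om_t&\text{if }M\ge p^t+2,\\ \om_t+(p-3)\om_{t+1}&\text{if }M=p^t+1,\\ (p-2)\om_{t+1}&\text{if }M\le p^t.\end{cases}$$

For a finite set $J$ of positive integers, define $\nu(J)$ by $\nu(\emptyset)=1$ and $\nu(J)=2p^t-\nu(J\setminus\{t\})$, where $t=\max J$. A summand $V_n$ is {\it marked} if $n[t]=\nu(J)$ for some $t$ and $J$. For $p\ge5$ the pair $(t,J)$ is then unique, and $t=\max J$. We call $J$ the {\it label} and $p^{\rho-t}$ the {\it weight} of the summand. A collection of marked summands is {\it independent} if it can be ordered so that no label is contained in the union of the earlier labels. The third term, $\gamma(V)$, is the largest total weight of an independent collection. It is zero if no summand is marked. We set
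$$T(V):=\sum_ic(n_i)+\sum_{t=0}^{r-1}e_t+\gamma(V).$$

\begin{theorem}\label{main}
Let $G\cong\bz/p^r$ with $r\ge2$, and let $V$ be a faithful representation without trivial summands. Suppose that $p\ge7$, or that $p=5$ and $M\ne2$. Let $d$ be the codimension of the subspace fixed by the subgroup of order $p$. Then
$$\beta(V)=\begin{cases}T(V)&\text{if }d\ge3,\\ T(V)-d(p-1)&\text{if }d\le2.\end{cases}$$
If $d\ge3$, then $T(V)$ is also the top degree of the ring of coinvariants $S/R_+S$, and the image of the transfer contains an indecomposable invariant of this degree.
\end{theorem}

Together with \cite{FSSW}, this determines all the Noether numbers of cyclic $p$-groups in characteristic $p\ge7$. We do not treat $p=2$, $p=3$, or $p=5$ with $M=2$. The term $\gamma(V)$ looks less explicit than the others, and the last part of the following corollary explains why.

\begin{corollary}\label{cor}
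Under the hypotheses of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\item[(a)] For $k\ge3$, $\beta(kV)=T(V)+(k-1)\sum_ic(n_i)$.
\item[(b)] The regular representation has Noether number
$$r(p-1)p^{r-1}+(p-2)(p^r-1)/(p-1).$$
\item[(c)] For fixed $p$, computing $\beta(V)$ from the base $p$ expansions of the $n_i$ is NP-hard.
\end{enumerate}
\end{corollary}

Section~\ref{prelim} fixes notation. In Section~\ref{construct} we construct several invariants and an equivariant extension of the Frobenius map. In Section~\ref{coinv} we use these to bound the degrees of the coinvariants. As in \cite{FSSW} and \cite{SW}, this is an argument with leading monomials. Its main tool is a variant of the identity of Benson and Fogarty \cite{Fo}. In Section~\ref{indec} we construct a linear functional that vanishes on $R_+^2$ and is non-zero in the predicted degree. It is a composite of differential operators, one for each step of the composition series of $G$. Section~\ref{noether} completes the proof, using Symonds' proof \cite{Sy1} of the Periodicity Conjecture of Hughes \& Kemper \cite{HK}.

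Some of the devices have appeared elsewhere. Algebras generated by Frobenius powers of linear forms, similar to those of Section~\ref{indec}, are used by Chen \cite{Ch} in an induction for $p$-groups. Translation by fixed vectors, which we use in Section~\ref{noether}, is a standard technique (see, for example, \cite{Br}). The role of the integers $\nu(J)$ was suggested by the semisimplification of the category of $\field G$-modules (see \cite{EO}), although we use no results about it.

\section{Preliminaries}\label{prelim}

Throughout, $p\ge5$. Extending scalars, we assume that $\field$ is algebraically closed. Put
$$\Delta:=\sigma-1,\qquad G_t:=\langle\sigma^{p^t}\rangle,\qquad \delta_t:=\sigma^{p^t}-1=\Delta^{p^t}.$$
The relative transfer from $G_{t+1}$ to $G_t$ is $\delta_t^{p-1}$, and the full transfer is $\Tr^G=\prod_{t<r}\delta_t^{p-1}$.

We refer to the summands of $V^*$ as {\it blocks}. A block of dimension $n=p^\rho+m$ has a basis $z_0,\dots,z_{n-1}$ with $z_j=\Delta^jz_0$. We put $z_j=0$ for $j\ge n$, and omit the name of the block from the notation. The ideal $I_j:=(z_j,z_{j+1},\dots)$ is $G$-stable.

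For an integer $t\le\rho$, possibly negative, we call $z_j^{p^{\rho-t}}$ the {\it digit} in {\it row} $t$ and {\it column} $j$ of the block. It is {\it good} if $t\ge0$ and $j<h(n[t])$. Thus $\sum_ic(n_i)$ is $p-1$ times the sum of the degrees of the good digits.

To {\it trim} an interval of integers $[a,b)$ {\it at step} $v$ means to remove from the right all $j\ge a+p^v$, and then to remove from the left all remaining $j<b-p^v$. An interval of length $\lambda$ is unchanged if $\lambda\le p^v$, acquires length $2p^v-\lambda$ if $p^v\le\lambda\le2p^v$, and becomes empty if $\lambda\ge2p^v$.

\begin{lemma}\label{trim}
Let $p^t<\nu\le p^{t+1}$, and trim $[0,\nu)$ successively at steps $t,t-1,\dots,0$.
\begin{enumerate}
\item[(a)] The integers removed from the left are those less than $h(\nu)$.
\item[(b)] The final interval is empty unless $\nu=\nu(J)$ for some $J$. In that case it consists of $h(\nu)=(\nu-1)/2$, and the interval shrinks at precisely the steps in $J$.
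\item[(c)] If the interval $[a,b)$ reached just before step $v<t$ is non-empty, then $a+b=\nu$ and $\lfloor j/p^{v+1}\rfloor$ is constant on $[a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow by induction from the definitions of $h$ and $\nu(J)$. A step $u$ that shrinks $[a,b)$ to a non-empty interval replaces it by $[b-p^u,a+p^u)$. By induction, after step $u$ the endpoints add up to $\nu$, one of them is divisible by $p^u$, and the length is at most $p^u$. This gives (c).
\end{proof}

\begin{lemma}\label{null}
Let $\tau$ be an automorphism of a commutative $\field$-algebra $\Lambda$ with $\tau^p=1$, and let $\delta=\tau-1$.
\begin{enumerate}
\item[(a)] If $x\in\delta^i\Lambda$ and $\delta^iy=0$, then $xy\in\delta\Lambda$.
\item[(b)] A product of $i\le p-1$ fixed elements of $\delta\Lambda$ lies in $\delta^i\Lambda$.
\item[(c)] Let $k\le p-2$. For $1\le i\le k$, let $y_i\in\delta^{h_i}\Lambda$ satisfy $\delta^2y_i=0$, where $0\le h_i\le2$. Let $x_1,\dots,x_b$ be fixed elements of $\delta\Lambda$. If $b+\sum h_i>k$, then $y_1\cdots y_kx_1\cdots x_b\in\delta\Lambda$.
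\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $\delta\Lambda$ we have $(\delta x)y\equiv x(\tau^{-1}y-y)$, which gives (a). If $\delta^2u_j=0$ for all $j$, then $\delta^i(u_1\cdots u_i)=i!\prod_j\delta u_j$ and $\delta^{i+1}(u_1\cdots u_i)=0$. This gives (b). The same arguments apply to tensor products of modules.

For (c), let $V_2$ have basis $u$ and $u'=\delta u$. Since $S^{h+1}V_2\cong V_{h+2}$ for $h\le2$, the element $y_i$ is the image of $u\otimes u'^{\otimes h_i}$ under a module map $V_2^{\otimes(h_i+1)}\to\Lambda$. Hence the product is the image of $u^{\otimes k}\otimes u'^{\otimes l}$ for some $l\ge k+1$. The first factor is killed by $\delta^{k+1}$, and the second lies in the image of $\delta^{k+1}$. Now apply (a).
\end{proof}

Let $n$ be a positive integer, let $q$ be the least power of $p$ with $q\ge n$, and let $N$ be the product over the orbit of $z_0\in V_n^*$. Let $\field[V_n]^\flat$ consist of the polynomials of degree less than $q$ in $z_0$. Division by $N$ gives an isomorphism of modules $\field[V_n]\cong\field[N]\otimes\field[V_n]^\flat$ (see \cite{HK}).

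\begin{theorem}[Symonds \cite{Sy1}]\label{symonds}
For $k>q-n$, the module $\field[V_n]^\flat_k$ is a direct sum of modules induced from proper subgroups.
\end{theorem}

\section{Constructing invariants}\label{construct}

\begin{lemma}\label{quad}
For odd $\nu$, there is an invariant $\sum c_{ij}z_i\otimes z_j$ in $V_\nu^*\otimes V_\nu^*$ with $c_{ij}=0$ for $i+j<\nu-1$ and $c_{i,\nu-1-i}=(-1)^i$.
\end{lemma}
\begin{proof}
Identify the tensor product with $\field[x,y]/(x^\nu,y^\nu)$, on which $\sigma$ acts as multiplication by $(1+x)(1+y)$. Put $\bar y=(1+y)^{-1}-1$. Then $\Delta=(1+y)(x-\bar y)$, which annihilates $\sum_ix^i\bar y^{\,\nu-1-i}$.
\end{proof}

For odd $\nu$, call $z_{(\nu-1)/2}$ the {\it middle} variable of $V_\nu^*$, and call the variables of larger index {\it late}. Modulo terms with a late variable, the invariant of Lemma~\ref{quad} is, up to sign, the product of the two middle variables.

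\begin{lemma}\label{stop}
Let $J_1,\dots,J_k$ be finite sets of positive integers less than $r$, such that no integer lies in exactly one $J_i$. Then $\bigotimes_iV^*_{\nu(J_i)}$ contains an invariant that equals the product of the middle variables modulo terms with a late variable.
\end{lemma}
\begin{proof}
Let $t\ge1$, $P=p^t$ and $X=V^*_{2P-1}$. We first treat $X^{\otimes k}$ for $k\ge2$. By Lemma~\ref{quad} and taking products, it suffices to consider $k=3$. Identify $X^{\otimes3}$ with the Gorenstein algebra $\field[x_1,x_2,x_3]/(x_i^{2P-1})$, in which $\Delta=\prod(1+x_i)-1$. Put $\alpha=(x_1x_2x_3)^{P-1}$. If $\alpha\notin(\Delta)$, then by duality some $f$ with $\Delta f=0$ has $f\alpha$ equal to the socle generator $\alpha^2$. Then $f\equiv\alpha$ modulo $(x_1^P,x_2^P,x_3^P)$, as required.

Modulo $\Delta$, the $x_i$ are unit multiples of $x=x_1(1+x_2)$, $y=x_2$ and $z=-x-y$. So if $\alpha\in(\Delta)$, there are forms $A,B,C$ of degree $P-2$ in $\field[x,y]$ with $(xyz)^{P-1}=Ax^{2P-1}+By^{2P-1}+Cz^{2P-1}$. Hence
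$$(xyz)^P=(Ayz)x^{2P}+(Bxz)y^{2P}+(Cxy)z^{2P}.$$
The ring $\field[x,y]$ is free over $\field[x^P,y^P]$, and $x^{2P},y^{2P},z^{2P}$ are linearly independent. Therefore $Ayz$, $Bxz$ and $Cxy$ lie in the span of $x^P$ and $y^P$, so they are $P^{\rm th}$ powers of linear forms. Each is divisible by two independent linear forms, so each is zero. This is a contradiction.

Next let $l<P$. The module $V_{2P}\otimes V_l$ is induced from $G_t$ and is free over the self-injective ring $\field[\Delta]/(\Delta^{2P})$. Since $X\otimes V_l$ is its quotient by a copy of $V_l$, we get $X\otimes V_l\cong V_{2P-l}\oplus(l-1)V_{2P}$. The projection $X\otimes V_l^*\to V^*_{2P-l}$ induces an isomorphism on $\ker\delta_t/\operatorname{im}\delta_t$. So it maps $\delta_tX\otimes V_l^*$ into $I_P$, and it maps $z_{P-1}\otimes z_j$ to a non-zero multiple of $z_{P-l+j}$ modulo $I_{P-l+j+1}$.

Now induct on the largest element $t$ of $\bigcup J_i$. Take the invariant for the sets $J_i\setminus\{t\}$. Tensor it with the invariant in $X^{\otimes k'}$, where $k'\ge2$ is the number of $J_i$ containing $t$, and apply these projections.
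\end{proof}

\begin{lemma}\label{frob}
Let $P=p^t$, $1\le m\le(p-2)P$ and $n=pP+m$. There is a form $Z\in\field[V_n]$ of degree $p$ with $\Delta^{P+m}Z=0$ and $Z\equiv z_0^p\pmod{I_{P+m}}$.
\end{lemma}
\begin{proof}
Let $Y\cong V_{pP}$ be the span of the $z_j$ with $j\ge m$. For $y\in Y$ put $N(y)=\prod_{i=0}^{p-1}\sigma^{iP}y$.

Suppose first that $P=1$. We show that $Z$ can be chosen with $\Delta^mZ=N(z_m)$. Let $X\cong V_m$ be the span of the $z_j$ with $j\ge p$. The Koszul complex with terms $\Lambda^iX\otimes S^{p-i}Y$, $1\le i\le m$, resolves $X\cdot S^{p-1}Y$. Its terms are free over $G/G_1$, hence injective, so the map $X\otimes S^{p-1}Y\to X\cdot S^{p-1}Y$ splits. Therefore $z_p^p$ is the image of a tensor $\sum_{j<m}z_{p+j}\otimes c_j$ that is killed by $\Delta^m$. No $c_j$ has a term $z_m^{p-1}$, so $c_j\in I_{m+1}$.

Put $Z'=z_0^p-\sum_{j<m}z_jc_j$. Then $\Delta^pZ'=0$. Since $\Delta^p$ induces an isomorphism $V_n^*/Y\to X$, we also have $\Delta^mZ'\in S^pY$. Now $S^pY$ is the direct sum of $\field N(z_m)$ and a free $G/G_1$-module. Hence $\Delta^mZ'=\lambda N(z_m)+\Delta^mg$ with $\lambda\in\field$ and $g\in S^pY$. Changing $g$ by a multiple of $N(z_m)$, we may assume that $g\in I_{m+1}$. Take $Z=Z'-g$. Reduction modulo $I_{m+1}$ shows that $\lambda=1$.

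In general, let $l=\lceil m/P\rceil\le p-2$. Apply the first case to $G_t$ and the module spanned by $z_0,z_P,z_{2P},\dots$, which has dimension $p+l$. We obtain $Z'\equiv z_0^p\pmod{I_{P+m}}$ with $\delta_t^lZ'=N(z_{lP})$. The map $N$ commutes with $\sigma$ and is additive modulo $\delta_t^{p-1}S^pY$. So
$$N(z_{lP})=\Delta^{lP-m}N(z_m)+\delta_t^{p-1}f\quad\text{with } f\in S^pY.$$
Put $Z=Z'-\delta_t^{p-1-l}f$. The correction lies in $\delta_tS^pY\subseteq I_{P+m}$, and $\Delta^{P+m}Z=\delta_tN(z_m)=0$.
\end{proof}

Sending $z_j$ to $\Delta^jZ$ defines an equivariant algebra homomorphism $\field[V_{P+m}]\to\field[V_n]$. Composing such maps gives the following.

\begin{corollary}\label{lift}
Let $n=p^\rho+m$, $0\le t\le\rho$ and $m\le p^t+1$. There is an equivariant algebra homomorphism $\field[V_{n[t]}]\to\field[V_n]$ that sends each $z_j$ to a form congruent to $z_j^{p^{\rho-t}}$ modulo $I_{n[t]}$.
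\end{corollary}

\section{Bounding the coinvariants}\label{coinv}

Consider row $t\ge0$ of a block of dimension $n=p^\rho+m$. If $n[t]=\nu(J)$ for some $J$, we call the digit in column $h(n[t])$ {\it marked}. Its degree is the weight of the summand, and we give it the same label. If $n[t]=2p^t+1$, we call the digit in column $p^t$ {\it central}. A digit is {\it special} if it is marked or central. The row is {\it folded} if $t\ge1$ and $(p-2)p^{t-1}<m\le p^t+1$. A block has at most one special digit.

We use a graded reverse lexicographic order with $z_0>z_1>\cdots$ in each block. We interleave the blocks so that every variable underlying a special digit is larger than every variable that follows a special column in its own block. If a form is congruent to a monomial $\mu$ modulo variables smaller than all those in $\mu$, then its leading monomial is $\mu$.

For $0\le u\le v<r$, say that a monomial has {\it class} $(u,v)$ if it is the leading monomial of a form in the ideal of $S$ generated by $\delta_u(S^{G_{v+1}})$. We assign to it the {\it mass} $\om_v$.

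\begin{lemma}\label{cover}
Let $t<r$, and let $\mu_1,\dots,\mu_k$ be monomials of classes $(u_i,v_i)$ with $v_i\le t$. Suppose that, for every $u\le t$, the $\mu_i$ with $u_i\ge u$ have total mass at least $p\,\om_u-\om_t$. Then $\mu_1\cdots\mu_k$ is the leading monomial of an element of $R_+S$.
\end{lemma}
\begin{proof}
Let $H=G_{t+1}$. A coset of $G_{v+1}$ consists of $\om_v/\om_t$ cosets of $H$, and $G_u\setminus H$ consists of $(p\,\om_u-\om_t)/\om_t$ cosets of $H$. For $u=t,t-1,\dots,0$ in turn, we can therefore partition $G_u\setminus G_{u+1}$ into cosets $g_iG_{v_i+1}$, using indices $i$ with $u_i\ge u$ that have not been used before and taking the largest cosets first. Discard the unused indices.

Since $g_i\notin G_{u_i+1}$, the element $\delta_{u_i}$ is a multiple of $1-g_i$ in $\field G$. So it suffices to show that $\prod_i(f_i-g_if_i)\in R_+S$ for all $f_i\in S^{G_{v_i+1}}$ of positive degree. Every $g\notin H$ lies in one of the cosets, so
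$$\prod_i(f_i-g_if_i)=\sum_{g\in G/H}\prod_i(gf_i-g_if_i)=\sum_{K}\pm\Tr_H^G\Big(\prod_{i\in K}f_i\Big)\prod_{i\notin K}g_if_i,$$
where $K$ runs over the sets of indices. The term with $K=\emptyset$ vanishes because $p$ divides $[G:H]$. The other terms lie in $R_+S$.
\end{proof}

\begin{lemma}\label{classes}
In a block of dimension $n=p^\rho+m$, the following hold.
\begin{enumerate}
\item[(a)] If $u\le v\le\rho$ and $j\ge p^u$, then $z_j^{p^{\rho-v}}$ has class $(u,v)$.
\item[(b)] If $u\le v<\rho$ and $j\ge m+p^u$, then $z_j^{p^{\rho-v-1}}$ has class $(u,v)$.
\item[(c)] Suppose that row $t$ is folded, and put $h=h(n[t])$. Take three digits of this row, in columns $h-1\le i'\le i\le j$. If $j\ge h$ and the digit in column $j$ is not special, then their product has class $(v,v)$ for some $v<t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $f$ be the product of the elements $gz_{j-p^u}$ for $g\in G_{v+1}/G_{\rho+1}$. Then $\delta_uf\equiv z_j^{p^{\rho-v}}\pmod{I_{j+1}}$. Part (b) is the same argument in the submodule generated by $z_m$, which has dimension $p^\rho$.

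For (c), put $P=p^t$ and $P'=P/p$. If $j\ge m+P'$, use (b). Otherwise, by Corollary~\ref{lift}, we may assume that $t=\rho$ and $n=P+m$.

Suppose that $P\le j<m+P'$. Since the digit is not special, $j\ge m$. Also $i-P'\ge P-3P'>P'\ge j-P$. Hence $\delta_t^2$ kills $z_{j-P}$ and $z_{i-P'}$, and
$$f=z_{i-P'}z_j-z_{j-P}z_{i-P'+P}$$
is fixed by $G_t$. Modulo $I_{j+1}$ we have $f\equiv z_{i-P'}z_j$ and $\delta_{t-1}f\equiv z_iz_j$. So we may take $v=t-1$.

Suppose that $j<P$. In the trimming of $[0,n)$, the integer $j$ is removed from the right at some step $v<t$. Let $[a,b)$ be the interval just before that step. Then $a+p^v\le j<b$. Since $a$ is removed from the left at the same step, $a\le h-1$. By Lemma~\ref{trim}(c), the $z_l$ with $l\in[a,b)$ are the middle variables of $G_{v+1}$-blocks of one and the same odd dimension, and the late variables of these blocks lie in $I_b$. By Lemma~\ref{quad}, the product of any two linear forms $x,y\in I_a$ is congruent modulo $I_b$ to a $G_{v+1}$-invariant.

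Let $K$ be the ideal generated by $I_b$ and $\delta_v(S^{G_{v+1}})$, and put $\kappa=\sigma^{p^v}+1$. Then
$$(\delta_vx)(\kappa y)+(\kappa x)(\delta_vy)=2\delta_v(xy)\in K.$$
Thus, modulo $K$, the trilinear expression $(\delta_vx)(\kappa y)(\kappa y')$ is antisymmetric in $x,y$ and symmetric in $y,y'$. It is therefore zero. Since $\kappa$ is invertible, $z_jz_iz_{i'}\in K$, and this monomial has class $(v,v)$.
\end{proof}

\begin{proposition}\label{top}
The top degree of $S/R_+S$ is at most $T(V)$.
\end{proposition}
\begin{proof}
Let $\mu$ be a monomial that is not the leading monomial of an element of $R_+S$. We must show that $\deg\mu\le T(V)$.

The function $t\mapsto h(n[t])$ is non-decreasing. So in each column the good digits are the digits of smallest degree. Call the next digit in the column {\it bad}. Then $\mu$ is uniquely a product of good digits, each with exponent at most $p-1$, and of bad digits.

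\smallskip\noindent{\it Step 1: grouping the bad digits.} We collect most of the bad digits of $\mu$ into disjoint divisors of $\mu$, which we call {\it factors}. A factor of {\it type} $v$ will have class $(v,v)$. A bad digit in row $t$ and column $j$ falls under one of the following cases.
\begin{enumerate}
\item[(i)] $t=-1$, or $t=0$ and $j\ge m$. The digit is the leading monomial of an orbit product, so it does not divide $\mu$.
\item[(ii)] The digit is marked. By Lemma~\ref{stop} and Corollary~\ref{lift}, every non-empty subcollection of the marked digits of $\mu$, counted with multiplicity, contains a member whose label has an element lying in no other label of the subcollection. So the marked digits of $\mu$ are independent, and their total degree is at most $\gamma(V)$.
\item[(iii)] $m\ge p^t+2$, or the digit is central. Here $j\ge p^t$. By Lemma~\ref{classes}(a) we may take each such digit as a factor of type $t$. By Lemma~\ref{quad} and Corollary~\ref{lift}, for each $t$ at most one of these factors is central.
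\item[(iv)] $t\ge1$ and $m\le(p-2)p^{t-1}$. Here $j\ge h(n[t])=m+p^{t-1}$. By Lemma~\ref{classes}(b) we may take each such digit as a factor of type $t-1$.
\item[(v)] The row is folded and the digit is not special. Group the digits of $\mu$ of this kind in a given row into triples. By Lemma~\ref{classes}(c), each triple is a factor of some type $v<t$. At most two digits remain. If the good digit in column $h(n[t])-1$ of the row has exponent at least $2$ in $\mu$, use it to complete them to one more triple. Otherwise ignore them: their degree is offset by the $p-2$ or more missing copies of that good digit.
\end{enumerate}

A factor of type $v$ from a block of level $\rho$ has degree at most $p^{\rho-v}$, and in case (iv) it has degree $p^{\rho-v-1}$. So its degree is at most $\om_v$. Its degree can exceed $\om_{v+1}$ only if $\rho=r-1$ and either $m\ge p^v+2$, or $m=p^v+1$ and the factor is central. (In case (v) we have $m>3p^v$.) Let $b_v$ be the number of factors of type $v$, and let $B_v$ be their total degree. It follows that
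\begin{equation}\label{under}
B_v\le e_v\quad\text{if } b_v\le p-2.
\end{equation}

\smallskip\noindent{\it Step 2: the cost of having too many factors.} Let $s$ be the least non-negative integer with $M\le p^s$. Put $\lambda_v=1$ for $v<s$ and $\lambda_v=1/p$ for $v\ge s$. A factor of type $v$ has degree at most $\lambda_v\om_v$, and there is no factor of type $r-1$ if $r-1\ge s$. In one block of largest dimension, define
\begin{align*}
\Omega_v&:=\{z_j^{\om_v}: p^{v-1}\le j\le p^v-2\}&&\text{for } 1\le v<s,\\
\Omega_v&:=\{z_{M+j}^{\om_{v+1}}: p^{v-1}\le j<p^v\}&&\text{for }\max(s,1)\le v\le r-2,
\end{align*}
and put $\Omega_v=\emptyset$ otherwise. These are disjoint sets of good digits, and none of their members was used in (v). By Lemma~\ref{classes}, each member of $\Omega_v$ has class $(v-1,v)$, and its degree is $\lambda_v\om_v$. Put $m_v=(p-1)|\Omega_v|\om_v$. If $\Omega_v\neq\emptyset$, then $m_v\ge(p-1)(p-2)\om_v$. If in addition $v\ge s$, then $m_v>(p-2)\om_0$.

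Let $D_v$ be the total degree of the copies of members of $\Omega_v$ that are missing from $\mu$, out of $p-1$ copies of each. Then
$$\deg\mu\le\sum_ic(n_i)+\gamma(V)+\sum_v(B_v-D_v).$$
It remains to prove that $\sum_v(B_v-D_v)\le\sum_ve_v$.

Suppose that $b_t\ge p-1$. Consider the factors of type at most $t$, together with the copies in $\mu$ of members of $\Omega_v$ for $v\le t$. The hypothesis of Lemma~\ref{cover} holds for $u=t$, so it must fail for some $u=u(t)<t$. Hence
\begin{equation}\label{fail}
\sum_{v=u}^tb_v\om_v+\sum_{v=u+1}^t(m_v-D_v/\lambda_v)<p\,\om_u,
\end{equation}
and every summand on the left is non-negative.

Partition $\{0,\dots,r-1\}$ into intervals, starting from the top. If $t$ is the largest index not yet used and $b_t\le p-2$, take $\{t\}$ and use (\ref{under}). Otherwise take $[u,t]$ with $u=u(t)$, except that we take $[s,t]$ if $u<s\le t$.

On an interval $[u,t]$, the value $\lambda_v$ is constant. By (\ref{fail}),
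$$\sum_{v=u}^t(B_v-D_v)\le\lambda_u(p\,\om_u-m_{u+1})\le\lambda_u(3p-2)\om_{u+1}\le e_u-2\lambda_u\om_{u+1},$$
because $e_u=(p-2)\lambda_u\om_u$ here and $p\ge5$.

On an exceptional interval $[s,t]$, the inequalities (\ref{fail}) and $m_s>(p-2)\om_0$ give $\sum_{v=s}^t(B_v-D_v)\le0$ if $u\ge1$ or $b_0\ge2$. In the remaining case they give the bound $2\om_1$. In that case $b_0\le1$ and $M\ge2$, and the interval containing $0$ has $2\om_1$ to spare. For an interval $[0,t']$ this is the last display. For $\{0\}$ it holds because $B_0\le\om_0\le e_0-2\om_1$. Adding over the intervals completes the proof.
\end{proof}

\begin{proposition}\label{topL}
Let $L=G_{r-1}$. If $d\le2$, then the top degree of $S^L/R_+S^L$ is at most $T(V)-d(p-1)$.
\end{proposition}
\begin{proof}
As an $L$-module, $V^*$ is the sum of $d$ copies of $V_2$ and a trivial module. Exactly $d$ of our variables are moved by $L$. The ring $S^L$ is generated by the fixed variables, the $L$-norms of the moved variables and, if $d=2$, the determinant $u$ of $2V_2$. In the latter case $1,u,\dots,u^{p-1}$ is a basis over the ring generated by the other elements (see \cite{CW}).

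Change the order so that monomials of equal degree are compared first by their degree in the moved variables. Then the leading monomials of $S^L$ are the products of fixed variables, $p^{\rm th}$ powers of moved variables, and the leading monomial of $u$. If $d=2$, the blocks of level $r-1$ are $V_{p^{r-1}+2}$ or $2V_{p^{r-1}+1}$. In either case Lemma~\ref{quad} gives a quadratic $G$-invariant involving a moved variable, and this invariant has the same leading monomial as $u$. So we need only bound the degree of a monomial $\mu$ that is not a leading monomial of $R_+S^L$ and in which each moved variable has exponent divisible by $p$.

The proof of Proposition~\ref{top} applies to $\mu$. Indeed $M\le2$, so there are no factors of type $r-1$, and no folded rows in blocks of level $r-1$. All the polynomials and identities used in the proof therefore lie in $S^L$. Their leading monomials are unchanged, because in each block they either involve no moved variable or have a leading monomial in the moved variables alone. Finally, the $d$ moved variables are good digits that have exponent $0$ in $\mu$ and play no part in (v) or in the sets $\Omega_v$. This lowers the bound by $d(p-1)$.
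\end{proof}

\section{Detecting an indecomposable invariant}\label{indec}

Let $W_r$ be the span of all the digits. Both $\Delta$ and the Frobenius map $F$ send a digit to a digit or to zero. We define, by descending induction, subquotients $W_t$ of $W_r$ that have bases consisting of digits and satisfy $\delta_tW_t=0$. Call a digit of $W_t$ a {\it generator} if it is not in $FW_t$. Put
$$A_t:=S(W_t)/(x^p-Fx: x\in W_t).$$
This is a tensor product of algebras $\field[x]$ or $\field[x]/(x^{p^k})$, one for each generator $x$. Note that $A_r=S$.

Given $W_{t+1}$, let $\Z_t$ be the set of its generators $z$ with $z\notin\delta_tW_{t+1}$ and $\delta_tz\ne0$. Let $W_t$ be the image of $\ker\delta_t+FW_{t+1}$ in $W_{t+1}/\delta_tW_{t+1}$. Its basis is obtained by deleting $\Z_t$ and the digits in $\delta_tW_{t+1}$.

\begin{lemma}\label{rows}
Consider a block of level $\rho\ge t$. In $W_t$, each row $t'<t$ occupies the columns $[0,p^t)$. Each row $t'\ge t$ consists of generators, and occupies the interval obtained by trimming $[0,n[t'])$ at steps $t',\dots,t$. The members of $\Z_t$ in the block are the digits removed from the left at step $t$.

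In particular, the sets $\Z_t$ partition the good digits, and $A_0$ is generated by the marked digits and the powers $z_0^{p^{\rho+1}}$.
\end{lemma}
\begin{proof}
Use descending induction on $t$, noting that blocks of level less than $t$ are unchanged. In passing from $W_{t+1}$ to $W_t$, a row is trimmed at step $t$, except that digits in $FW_{t+1}$ are not removed from the left. Rows $t'<t$ lie in $FW_{t+1}$, and rows $t'>t$ consist of generators. So does row $t$ if $t=\rho$.

If $t<\rho$, then in $W_{t+1}$ row $t$ is $[0,p^{t+1})$ and row $t+1$ is $[\min(m,p^{t+1}),p^{t+1})$. So row $t$ becomes $[\min(m,p^t),p^t)$, which is the result of trimming $[0,n[t])$. After the same step, row $t+1$ is either empty or lies in columns greater than $p^{t+1}-2p^t>p^t$. So row $t$ now consists of generators. The last assertion follows from Lemma~\ref{trim}.
\end{proof}

Fix $t$, and write $P=p^t$, $\tau=\sigma^P$, $\delta=\delta_t$, $W=W_{t+1}$, $A=A_{t+1}$, $\Z=\Z_t$ and $\bar A=A/(\delta W)$. The algebra $A_t$ is the subalgebra of $\bar A$ killed by the derivations $\partial/\partial z$ for $z\in\Z$.

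We regard $A$ as a Hopf algebra in which the digits are primitive. Its graded dual $A^*$ is a commutative algebra, on which we let $G$ act by transposition. It acts on $A$ by differential operators, through $\langle\eta,\xi f\rangle=\langle\xi\eta,f\rangle$, and
\begin{equation}\label{equiv}
\xi(\sigma f)=\sigma\big((\sigma\xi)f\big).
\end{equation}
For a digit $x$, let $\ep_x\in A^*$ take the coefficient of $x$. If $x$ is a generator, then $\ep_x$ acts as $\partial/\partial x$ and $\ep_x^p=0$. Moreover $\Delta\ep_x=\ep_{x'}$ if $x=\Delta x'$ for a digit $x'$ of $W$, and $\Delta\ep_x=0$ otherwise.

Call an element of $\delta A^*$ {\it null}. Null elements vanish on $A^\tau$, and the subalgebra $\bar A^*$ is fixed by $\tau$. So if $\xi$ is null and $f\in A^\tau$, then $\xi f$ maps to zero in $\bar A$. We will use the identity
\begin{equation}\label{height}
\ep_x=\delta\ep_{\delta x}\quad\text{for every generator $x$ with $\delta x\ne0$.}
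\end{equation}
To see this, note that $\delta(A_+^2)\subseteq A_+\,\delta W$. The monomial $\delta x$ does not lie in this ideal, since otherwise $\delta x\in F\delta W$ and $x\in FW$.

Thus the $\ep_z$ with $z\in\Z$ are null and fixed by $\tau$. It follows that reduction to $\bar A$ gives a $G$-equivariant algebra homomorphism
$$\pi_t:A_{t+1}^{G_t}\to A_t.$$
For a set $Y$ of marked digits, let $\chi_Y$ take the coefficient of $\prod_{y\in Y}y$. Applying $\pi_t$ does not change this coefficient.

\begin{lemma}\label{marked}
If $Y$ is independent, then $\chi_Y\pi_0\cdots\pi_{r-1}$ vanishes on $R_+$.
\end{lemma}
\begin{proof}
We may assume that $Y\ne\emptyset$. Choose $t\ge1$ lying in the label of exactly one $y\in Y$, and work in $A=A_{t+1}$. It suffices to show that $\chi_Y$ vanishes on $A^G$.

Let $y'\in Y$ be different from $y$, and let it lie in row $t'\ne t$. If $t'<t$, its column is less than $p^{t-1}$. If $t'>t$, then by Lemmas~\ref{trim} and~\ref{rows} it is a generator, and it is the middle digit of a row of length less than $2p^{t-1}$. In both cases no digit dividing $y'$ lies in $\delta_{t-1}W$, so $\delta_{t-1}\ep_{y'}=0$. It therefore suffices to find an element of $\bar A^*\cap\delta_{t-1}A^*$, involving only the block of $y$, that agrees with $\ep_y$ on $A_t$.

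If $y$ is a generator of $A$, then it is the middle digit of a row of generators of length greater than $P$, and $\ep_y$ itself will do.

Otherwise $y$ lies in row $t<\rho$, in a column $j$ with $P/p<m\le j<P$. The part of $A$ belonging to this block is generated by the digits $Z_0,\dots,Z_{m-1}$ of row $t$ and the digits $\zeta_m,\dots,\zeta_{pP-1}$ of row $t+1$. Put $Z_i=\zeta_i^p$ for $i\ge m$. Factor out the $\zeta_i$ with $i\ge m+P$. The remaining $\zeta_i$ span a permutation module $V_P$. In the degree of $y$, factor out also the monomials in a permutation basis of $V_P$ that are not $p^{\rm th}$ powers. The quotient is a $G$-module with basis $Z_0,\dots,Z_{m+P-1}$, and $\Delta Z_i=Z_{i+1}$. The coefficient of $Z_j$ in this quotient lies in $\bar A^*$, and it lies in $\delta_{t-1}A^*$ because $j+P/p<m+P$. In this degree and this block, $A_t$ is spanned by $Z_m,\dots,Z_{P-1}$, so the coefficient agrees with $\ep_y$ on $A_t$.
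\end{proof}

We now attach differential operators to each step $t$. Assume the hypotheses of Theorem~\ref{main}, and fix a block of largest dimension. There are four cases. In each we choose an {\it active row} of this block and an integer $a$.
$$
\begin{array}{ll|c|c}
&&\text{active row}&a\\ \hline
\text{(I)}&t=r-1,\ M<P&t&0\\
\text{(II)}&t=r-1,\ M\in\{P,P+1\}&t&M-P\\
\text{(III)}&M\ge P+2&t&p-2\\
\text{(IV)}&t\le r-2,\ M\le P+1&t+1&p-2\text{ if }M\le P,\text{ else }p-3
\end{array}
$$
In case (IV) with $M=P+1$, put $\theta=\ep_{w'}$, where $w'=z_P^{\om_t}$. This $w'$ is a generator, and $\theta$ is null by (\ref{height}). In all other cases put $\theta=1$.

Let $x_0,x_1,\dots$ be the digits of the active row in $W$, in order, and put $w=x_P$. The following facts come from Lemma~\ref{rows} and (\ref{height}). Outside case (I), the members of $\Z$ in the active row are $x_0,\dots,x_{P-1}$. The digit $w$ is a generator, and so is $x_{P+1}$ if $t\ge1$. In all cases $a\deg w+\deg\theta=e_t$. Furthermore:
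\begin{itemize}
\item If $t\ge1$, then $\ep_w$ and $\ep_{x_{P+1}}$ lie in $\delta A^*$ in case (III). They lie in $\delta^2A^*$ in case (IV), where the active row has length $pP-M\ge3P+2$.
\item If $t=0$, then $\ep_w\in\delta^2A^*$. In case (III) this holds because $x_2$ is a generator and $x_3\ne0$. In case (IV) it holds because the active row has length $p-M\ge4$. This is the only place where we exclude $p=5$ with $M=2$.
\end{itemize}
Put $k_t:=e_t+(p-1)\sum_{z\in\Z_t}\deg z$.

\begin{proposition}\label{ops}
Let $1\le t\le r-1$, and suppose that $d\ge3$ if $t=r-1$. There are a finite set $\D_t$ of $G$-equivariant linear maps $A^\tau\to A_t$ and an element $\partial_t\in\D_t$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\partial_t$ lowers degree by $k_t$, and $\partial_t\delta^{p-1}:A\to A_t$ is surjective.
\item[(b)] For $f,g\in A^\tau$, $\partial_t(fg)$ is a linear combination of products $\partial'(f)\partial''(g)$ with $\partial',\partial''\in\D_t\cup\{\pi_t\}$.
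\item[(c)] If $\partial'\in\D_t$ and $f\in A^G$, then $\chi_Y\pi_0\cdots\pi_{t-1}\partial'f=0$ for every set $Y$ of marked digits.
\end{enumerate}
\end{proposition}
\begin{proof}
{\it Construction.} In case (I) we have $|\Z|=d\ge3$. Put $z^\circ=x_0$ and $\hat A=\bar A$, and choose $z^\dagger\in\Z\setminus\{z^\circ\}$ with $\Delta z^\dagger\notin\Z$. In the other cases put $z^\circ=x_1$ and $z^\dagger=x_{P-1}$, and let $\hat A=\bar A[w]/(w^p)$ be the quotient of $A$ by all the digits of $\delta W$ other than $w$. Put $w^\circ=\delta z^\circ$ and
$$\xi:=\theta\,\ep_{w^\circ}^{p-1}\,\ep_{z^\dagger}^{p-2}\prod_{z\in\Z\setminus\{z^\circ,z^\dagger\}}\ep_z^{p-1}.$$
Parts (a) and (b) of Lemma~\ref{null} give the following test.
\begin{itemize}
\item[$(*)$] Let $\eta_1$ be a product of $p-1$ elements $\ep_z$ with $z\in\Z$, and let $\eta_2$ be fixed by $\tau$. Then $\ep_{w^\circ}^j\eta_1\eta_2$ is null if $j\le p-2$, and $\ep_{z^\circ}\ep_{w^\circ}^{p-1}\eta_1\eta_2$ is null.
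\end{itemize}

Write $\xi=\ep_{w^\circ}^{p-1}\kappa_0\kappa_1$. In case (I), $\kappa_0=1$. In the other cases, $\kappa_1$ is the product of the powers of $\ep_{x_2},\dots,\ep_{x_{P-1}}$ in $\xi$. Since $\ep_z^p=0$, the element $\kappa_0$ is fixed by $G$, and $\kappa_0\hat A^*$ is fixed by $\tau$. The monomial $\kappa_1$ has at least $p$ factors $\ep_z$. The element $\kappa_0(\sigma\kappa_1-\kappa_1)$ is a combination of terms $\kappa_0\ep_{z^\circ}\kappa_2$, where $\kappa_2$ has at least $p-1$ such factors. Also $\Delta\ep_{w^\circ}\in\hat A^*$. By $(*)$, both $(\sigma\xi-\xi)\hat A^*$ and $\ep_{z^\circ}\xi\hat A^*$ are null.

For $f\in A^\tau$, let $\Theta f$ be the image of $\xi f$ in $\hat A$. By (\ref{equiv}) and the last paragraph, $\Theta$ is $G$-equivariant. Moreover $\Theta f$ is killed by $\ep_{z^\dagger}^2$ and by $\ep_z$ for all other $z\in\Z$. Hence
$$\Theta f=f'+z^\dagger f'',$$
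where $f'$ and $f''$ lie in $A_t$ in case (I), and in $A_t[w]/(w^p)$ otherwise. Here $G$ fixes $w$. The map $f\mapsto f''$ is equivariant, and
\begin{equation}\label{bdry}
(\Delta z^\dagger)f''=-\Delta f'\quad\text{if } f\in A^G.
\end{equation}
In case (I), let $\partial^{(0)}f=f''$. In the other cases, for $0\le i\le p-2$, let $\partial^{(i)}f$ be the coefficient of $w^i$ in $f''$. Up to a non-zero scalar, $\partial^{(i)}$ is the operator $\xi\ep_{z^\dagger}\ep_w^i$ followed by reduction to $\bar A$. Put $\partial_t=\partial^{(a)}$.

In case (III), for $1\le i\le p-2$, let $\pi^{(i)}$ be $\ep_w^i$ followed by reduction to $\bar A$. By Lemma~\ref{null}(c), a product of at most $p-2$ factors $\ep_w$ or $\ep_{w^\circ}$ with at least one $\ep_z$, $z\in\Z$, is null. Since $\Delta\ep_w=\ep_{z^\dagger}$, it follows that $\pi^{(i)}$ is an equivariant map into $A_t$. Let $\D_t$ consist of the $\partial^{(i)}$ and, in case (III), the $\pi^{(i)}$.

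\smallskip\noindent{\it Proof of} (a). In $\xi\ep_{z^\dagger}\ep_w^a$, the cofactor of $\ep_{w^\circ}^{p-1}$ is fixed by $\tau$. So $\partial_t\delta^{p-1}$ is a non-zero multiple of $\theta\ep_w^a\prod_{z\in\Z}\ep_z^{p-1}$ followed by reduction to $\bar A$. This map lowers degree by $k_t$, and its image is all of $A_t$.

\smallskip\noindent{\it Proof of} (b). By the Leibniz rule, $\partial_t(fg)$ is a linear combination of the images in $\bar A$ of the products $(\xi'f)(\xi''g)$, taken over the factorisations $\xi'\xi''$ of the monomial $\xi\ep_{z^\dagger}\ep_w^a$. Consider a factorisation in which neither $\xi'$ nor $\xi''$ is null. Let $l'$ and $l''$ be their degrees in $\ep_w,\ep_{w^\circ},\ep_{w'}$. By symmetry we may assume that $l'\le l''$. Since $l'+l''\le2p-3$, we have $l'\le p-2$, and Lemma~\ref{null}(c) applies to $\xi'$.

In case (IV), it shows that $\xi'$ is $1$ or $\theta$. Since $\ep_{w'}$ is null, $\xi'=1$.

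In case (III), it shows that $\xi'=\ep_w^i\ep_{w^\circ}^j$. If $j\ge1$, then $\xi''$ is null by $(*)$. So $j=0$, and the term has the required form.

In cases (I) and (II), $l'+l''=p-1+a\le p$. If also $l''\le p-2$, then by Lemma~\ref{null}(c) the two monomials together have at most $p$ factors $\ep_z$ with $z\in\Z$. But they have at least $2p-2$. So $l'\le a$. If $l'=0$, then $\xi'=1$. If $l'=1$, then $M=P+1$, so $\ep_w$ is null and $\ep_{x_0}\in\delta^2A^*$. Hence $\xi'$ is $\ep_{w^\circ}$, or $\ep_{w^\circ}\ep_z$ with $z\ne x_0$. Then $\xi''$ is null by $(*)$, a contradiction.

\smallskip\noindent{\it Proof of} (c). First, $\pi_0\cdots\pi_{t-1}$ kills every invariant of the form $\Delta g$ with $g\in A_t$. Indeed $\Delta^2g=0$, so $g$ is fixed by $G_1$. Thus $\pi_1\cdots\pi_{t-1}\Delta g$ lies in $\Delta A_1$, which reduces to zero under $\pi_0$.

Outside case (I) we have $\Delta z^\dagger=w$. Comparing coefficients of $w^{i+1}$ in (\ref{bdry}) gives $\partial^{(i)}f\in\Delta A_t$. In case (III), the operator $\eta=\ep_w^{i-1}\ep_{w^\circ}$ induces a map $A^\tau\to A_t$, and $\sigma\eta-\eta-\ep_w^i$ is null. By (\ref{equiv}), $\pi^{(i)}f\in\Delta A_t$. This proves (c) outside case (I).

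In case (I), $\Delta z^\dagger$ is the first digit of a row of $W_t$, say of length $l$, where $1\le l<P$. Choose $v$ with $p^v\le l<p^{v+1}$. By (\ref{bdry}), $\Delta^{l+1}f'=0$, so $f'$ is fixed by $G_{v+1}$. We may therefore apply $\pi_{v+1}\cdots\pi_{t-1}$ to (\ref{bdry}), and this leaves the row unchanged. Applying $\Delta^{p^v-1}$ to the result gives
$$x\cdot\pi_{v+1}\cdots\pi_{t-1}f''\in\delta_vA_{v+1},$$
where $x=\Delta^{p^v}z^\dagger$ is a digit not in $\delta_vW_{v+1}$. So $x$ annihilates $\pi_v\cdots\pi_{t-1}f''$ in $A_{v+1}/(\delta_vW_{v+1})$. In this algebra $x\prod_{y\in Y}y\ne0$. Hence the coefficient of $\prod_{y\in Y}y$ in $\pi_v\cdots\pi_{t-1}f''$ is zero.
\end{proof}

The last step needs no equivariance, but $\Z_0$ may have a single element, so we use a different operator.

\begin{lemma}\label{last}
Let $t=0$. There is a linear map $\partial_0:A^G\to\bar A$ that lowers degree by $k_0$, such that $\partial_0(fg)=\pi_0(f)\partial_0(g)+\partial_0(f)\pi_0(g)$ and the image of $\partial_0\delta^{p-1}$ contains $A_0$.
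\end{lemma}
\begin{proof}
Let $\ep_w^{(i)}$ take the coefficient of $w^i$, and put $\kappa=\theta\prod_{z\in\Z\setminus\{x_0\}}\ep_z^{p-1}$. Let $\partial_0$ be $\ep_w^{(p-1+a)}\kappa$ followed by reduction to $\bar A$. In each term of the Leibniz expansion, one of the two operators has degree at most $p-2$ in $\ep_w$ and $\ep_{w'}$. As $\ep_w\in\delta^2A^*$, Lemma~\ref{null}(c) shows that this operator is $1$ or null. This gives the product rule.

The element $\kappa$ is fixed by $\tau$, and the coefficient of $w^{p-1+a}$ in $\delta^{p-1}(x_0^{p-1}w^a)$ is $\sum_{\lambda\in\field_p}\lambda^{p-1}=-1$. Let $\mu$ be the product of $w^a\prod_{z\in\Z}z^{p-1}$ with $w'$ if $\theta\neq1$, and with $1$ otherwise. For a monomial $g$ in the digits of $W_0$, it follows that $\partial_0\delta^{p-1}(\mu g)=\pm g$.
\end{proof}

Let $T'$ denote the value of $\beta(V)$ asserted in Theorem~\ref{main}.

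\begin{proposition}\label{lower}
There is an indecomposable invariant of degree $T'$. If $d\ge3$, it can be taken in the image of $\Tr^G$.
\end{proposition}
\begin{proof}
Let $Y$ be an independent set of marked digits of total degree $\gamma(V)$. If $d\le2$, set $\partial_{r-1}:=\pi_{r-1}$. Define
$$\psi:=\chi_Y\,\partial_0\partial_1\cdots\partial_{r-1}:R\to\field.$$
By Lemma~\ref{rows}, $\gamma(V)+\sum_tk_t=T(V)$, and $k_{r-1}=d(p-1)$ when $d\le2$. So $\psi$ vanishes outside degree $T'$.

If $d\ge3$, equivariance gives
$$\psi\Tr^G=\chi_Y(\partial_0\delta_0^{p-1})(\partial_1\delta_1^{p-1})\cdots(\partial_{r-1}\delta_{r-1}^{p-1}),$$
which is non-zero by Proposition~\ref{ops}(a) and Lemma~\ref{last}. If $d\le2$, the same argument applies to the relative transfer from $G_{r-1}$. Here we use that $\pi_{r-1}$ is surjective, since it sends the $G_{r-1}$-norm of a variable in $\Z_{r-1}$ to its $p^{\rm th}$ power.

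It remains to show that $\psi(fg)=0$ for $f,g\in R_+$. Expand $\psi(fg)$ using Proposition~\ref{ops}(b), Lemma~\ref{last}, and the rule $\chi_Y(f'g')=\sum_{Y'\subseteq Y}\chi_{Y'}(f')\chi_{Y\setminus Y'}(g')$. Each term has a factor
$$\chi_{Y'}\,\pi_0\,\partial'_1\cdots\partial'_{r-1}(f'),$$
where $f'\in\{f,g\}$, $Y'\subseteq Y$, and each $\partial'_t$ is $\pi_t$ or a member of $\D_t$. If every $\partial'_t$ is $\pi_t$, this factor is zero by Lemma~\ref{marked}. Otherwise apply Proposition~\ref{ops}(c) to the least $t$ with $\partial_t'\ne\pi_t$.
\end{proof}

\section{The Noether number of $V$}\label{noether}

We now pass from the coinvariants to the generators of $R$. Fix $t<r$ and put $H=G_t$. Decompose $V^*$ into $H$-blocks of dimensions $\ell_\alpha$, with generators $z_\alpha$ whose orbit products $N_\alpha$ have degrees $q_\alpha$. Put
$$\hat S_t:=S^{H}/\delta_t^{p-1}S^{G_{t+1}}.$$
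Every $H$-invariant of a module induced from a proper subgroup is a relative transfer from $G_{t+1}$, and the tensor product of an induced module with any module is induced. So Theorem~\ref{symonds} gives the following.
\begin{equation}\label{free}
\text{$\hat S_t$ is free over $\field[N_\alpha]$, with a basis in degrees at most $\textstyle\sum_\alpha(q_\alpha-\ell_\alpha)$.}
\end{equation}

\begin{lemma}\label{rel}
As an $R$-module, $\hat S_t$ is generated in degrees at most $T(V)-\codim V^{G_t}$.
\end{lemma}
\begin{proof}
Restriction maps $\hat S_t$ to $\field[V^H]=\field[z_\alpha]$. The image $B$ contains the $z_\alpha^{q_\alpha}$. Lemma~\ref{rows} and the construction of the maps $\pi_t$ apply to any cyclic $p$-group and leave trivial summands unchanged. Applied to $H$, they show that $B=\field[z_\alpha^{q_\alpha}]$.

The ring $\field[V^H]$ is a quotient of $S$. It is free over $B$, with top basis degree $\sum(q_\alpha-1)$. By Proposition~\ref{top}, $B$ is therefore generated over $R$ in degrees at most $T(V)-\sum(q_\alpha-1)$.

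Let $\mathfrak n$ be the kernel of $\hat S_t\to B$. Translation by $V^H$ acts on $\hat S_t$, preserves $\mathfrak n$, and is transitive on the closed points of $\operatorname{Spec}B$. So each finitely generated graded $B$-module $\mathfrak n^i/\mathfrak n^{i+1}$ is locally free, hence free. Comparing Hilbert series with (\ref{free}), we see that $\bigoplus_i\mathfrak n^i/\mathfrak n^{i+1}$ has a $B$-basis in degrees at most $\sum(q_\alpha-\ell_\alpha)$. This module, and hence $\hat S_t$, is therefore generated over $R$ in degrees at most $T(V)-\sum(\ell_\alpha-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lower}, $\beta(V)\ge T'$.

We claim that $S^{G_t}$ is generated as an $R$-module in degrees at most $T'$, for $1\le t\le r-1$. If $d\ge3$, this follows from Proposition~\ref{top} and Lemma~\ref{rel} by descending induction on $t$. If $d\le2$, start the induction with Proposition~\ref{topL}, and note that for $1\le t\le r-2$ we have
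$$\codim V^{G_t}>p^{r-1}-p^{r-2}\ge2(p-1).$$

By the claim for $t=1$, the ideal $\Delta^{p-1}S^{G_1}$ of $R$ is generated in degrees at most $T'$. By (\ref{free}) for $t=0$, the quotient of $R$ by this ideal is generated as an algebra in degrees at most $\max(p^r,\sum_i(q_i-n_i))$. Here $q_i$ is the least power of $p$ with $q_i\ge n_i$.

Now $c(n_i)\ge q_i-1$ for all $i$, and $e_0\ge1$. If $d\le2$, a block of dimension $n_i=p^{r-1}+m_i$ with $m_i\geq1$ has $h(n_i)\ge m_i+1$, so $c(n_i)\ge q_i-1+m_i(p-1)$, and these $m_i$ add up to $d$. In all cases, therefore, $T'\ge1+\sum_i(q_i-1)$. Hence $\beta(V)\le T'$.

If $d\ge3$, Proposition~\ref{lower} gives a form $f$ of degree $T(V)$ with $\Tr^G(f)\notin R_+^2$. Since $\Tr^G(R_+S)\subseteq R_+^2$, we have $f\notin R_+S$. So the bound of Proposition~\ref{top} is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Passing from $V$ to $kV$ changes neither $M$ nor $\gamma$, because an independent collection cannot repeat a label. This gives (a). For $n=p^r$ we have $h(n[t])=p^t$ and $e_t=(p-2)\om_t$ for all $t$, and $\gamma=0$. This gives (b).

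For (c), take a graph with vertices $1,\dots,N$, where $N\ge2$, and let $J_i$ be the closed neighbourhood of the vertex $i$. The module $V=\bigoplus_iV_{\nu(J_i)}$ is a faithful representation of $\bz/p^{N+1}$ with $d\ge M\ge3$. Its summands are marked, with labels $J_i$ and weight $1$. So $\gamma(V)$ is the greatest length of a sequence of vertices in which each vertex dominates a vertex not dominated by the earlier ones. This is the Grundy domination number of the graph, whose computation is NP-hard by \cite{BGMRR}. The other terms of $T(V)$ can be computed in polynomial time.
\end{proof}

\end{document}
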